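\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{df}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\bd}{\partial\mathbb R_+^n}
\newcommand{\K}{\mathcal K}
\newcommand{\A}{\mathcal A}
\newcommand{\Var}{\operatorname{Var}}

\title{Type II blow-up with prescribed rates for the heat equation
with supercritical nonlinear boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider positive solutions of the heat equation in the half space with the boundary condition $\pa_\nu u=u^q$. Harada constructed non self-similar (type II) blow-up when $q$ is supercritical in the sense of Joseph and Lundgren. We show that type II blow-up occurs for every $n\geq3$ and every $q>n/(n-2)$, and we determine, up to constants, all monotone blow-up rates in this range. These solutions blow up at space infinity. We also construct axially symmetric type II solutions blowing up at a single point in the Joseph--Lundgren critical case.
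\end{abstract}

\section{Introduction}

Let $\R_+^n=\{x=(x',x_n);\,x_n>0\}$, $\pa_\nu=-\pa/\pa x_n$, $q>1$ and $m=1/(q-1)$. Our subject is the problem
\begin{equation}\label{u-eq}
\begin{cases}
u_t=\Delta u, & (x,t)\in\R_+^n\times(0,T),\\
\pa_\nu u=u^q, & (x,t)\in\bd\times(0,T),\\
u(x,0)=u_0(x), & x\in\R_+^n,
\end{cases}
\end{equation}
where $u_0\geq0$ lies in $BC(\overline{\R_+^n})$, the space of bounded continuous functions. A blow-up at a finite time $T$ is of \emph{type I} if it has the self-similar rate,
\begin{equation}\label{TypeI-eq}
\sup_{0<t<T}(T-t)^{m/2}\|u(t)\|_\infty<\infty,
\end{equation}
and of \emph{type II} otherwise. Put $q_S=n/(n-2)$ for $n\geq3$. Below $q_S$ only type I occurs (\cite{CF,QS12}, see also \cite{Q}). Harada \cite{H} asked whether \eqref{TypeI-eq} persists for $q\geq q_S$. He showed that it fails, for a discrete family of rates, when $q$ is JL-supercritical (Definition \ref{JL-df}). That condition holds if $n$ and $q$ are both large. It fails for $q$ near $q_S$, and for all $q>q_S$ if $n\leq6$. At $q=q_S$, sign-changing type II solutions were found for $n=5$ by Wei, Ye, Zeng and Zhang \cite{WYZZ}; see also \cite{FWZ} for $n=4$.

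More is known about the equation
\begin{equation}\label{Fujita-eq}
u_t=\Delta u+u^p\quad\text{in }\R^n,
\end{equation}
with Sobolev exponent $p_S$ and Joseph--Lundgren exponent $p_{JL}$. Radial type II solutions were constructed by Herrero and Vel\'azquez \cite{HV} for $p>p_{JL}$ and by Seki \cite{Se} for $p=p_{JL}$. Matano and Merle \cite{MM} excluded them, under mild assumptions, for $p_S<p<p_{JL}$. A non-radial example with $p=3$, $n\geq5$ is given in \cite{DMWZ}. The work closest to ours is that of Quittner and Souplet \cite{QS26}. For every $p>p_S$ they obtained solutions of \eqref{Fujita-eq} that blow up at space infinity with an oscillating norm, which is arbitrarily large along a sequence of times.

Our first theorem covers the whole Sobolev supercritical range of \eqref{u-eq} and prescribes the size of the norm at all times.

\begin{thm}\label{1-thm}
Let $n\geq3$, $q>q_S$ and $T>0$.
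\begin{enumerate}
\item[\rm(i)] Let $L:[0,T)\to(0,\infty)$ be Lipschitz continuous with $L(t)\to0$ as $t\to T$. Then there is a positive $u_0\in BC(\overline{\R_+^n})$ whose solution blows up at time $T$ and satisfies
\[
1\leq L(t)^{m/2}\|u(t)\|_\infty\leq C\qquad(0\leq t<T).
\]
If $L'(t)\to0$ as $t\to T$, then moreover $L(t)^{m/2}\|u(t)\|_\infty\to1$.
\item[\rm(ii)] Conversely, for every solution blowing up at time $T$, the function $\sup_{\tau\leq t}\|u(\tau)\|_\infty$ lies between two positive multiples of $L(t)^{-m/2}$ for some such Lipschitz function $L$.
\end{enumerate}
\end{thm}

For example, $\|u(t)\|_\infty\sim c(T-t)^{-b}$ is realized for every $c>0$ and every $b>m/2$. So are the rates $(T-t)^{-m/2}\log|\log(T-t)|$ and $e^{1/(T-t)}$.

Our second theorem stays in the axially symmetric class of \cite{H} and adds the endpoint of its range. The number $\gamma\in(m,(n-2)/2]$ is defined in Section \ref{JL-sec}.

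\begin{thm}\label{2-thm}
Let $q>q_S$ be JL-critical or JL-supercritical, and let $\ell>(\gamma-m)/2$ be an even integer. Then there is a compactly supported, axially symmetric $u_0\geq0$ whose solution is positive for $t>0$, blows up at a finite time $T$ only at the origin, and satisfies
\[
|\log(T-t)|^{-C}\leq(T-t)^{m\ell/(\gamma-m)}\|u(t)\|_\infty\leq|\log(T-t)|^{C}
\]
for $t$ near $T$. In particular, $(T-t)^{m/2}\|u(t)\|_\infty\to\infty$.
\end{thm}

\begin{rem}\rm
After a shift of the initial time, Theorem \ref{2-thm} contains Theorem 1.1 of \cite{H}. Its new part is the JL-critical case; in the JL-supercritical case the rates in \cite{H} carry no logarithmic loss. The solutions of Theorem \ref{1-thm} are not axially symmetric, do not decay at infinity, and remain locally bounded up to time $T$. We do not decide whether positive type II solutions exist for $q=q_S$, or whether type II blow-up at a finite point is possible for JL-subcritical $q$.
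\end{rem}

To prove Theorem \ref{1-thm} we place infinitely many nearly singular solutions far apart. This idea is taken from \cite{QS26}. To control the norm at all times, we need pieces that rise and fall at the self-similar speed. They are rescalings of one entire solution $H$ with $\|H(t)\|_\infty\leq C(1+|t|)^{-m/2}$. For \eqref{Fujita-eq}, homoclinic solutions and the related self-similar peaking solutions were obtained in \cite{FY} and \cite{GV}, where radial profiles solve an ODE. No such reduction is available for \eqref{u-eq}. Instead we find a segment of initial data that crosses the blow-up threshold while all its Giga--Kohn energies centered at the origin stay below that of the singular stationary solution. This gap forces the self-similar limits of the threshold solution to be regular. Taking the supremum of such energies over scales follows the use of entropy in \cite{CM,WWW}.

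For Theorem \ref{2-thm} we use the linearization and the degree argument of \cite{HV,H}. We replace their matching and heat kernel estimates by a sign condition and a capacity estimate, both of which remain valid in the JL-critical case.

Sections \ref{Not-sec} and \ref{Pre-sec} contain notation and basic tools. In Section \ref{Rate-sec} we deduce Theorem \ref{1-thm} from the existence of $H$, which is proved in Section \ref{Hom-sec}. Section \ref{Fun-sec} reduces Theorem \ref{2-thm} to the a priori estimates of Section \ref{Est-sec}. The Appendix describes the eigenfunctions of the linearized problem.

\section{Notations}\label{Not-sec}

From now on $n\geq3$ and $q>q_S$, that is,
\[
\delta:=n-2-2m>0.
\]
We write $r=|x|$ and $\tan\theta=|x'|/x_n$. A function is \emph{axially symmetric} if it depends only on $(r,\theta)$. The upper unit hemisphere is $S_+$, and $B_R(x)$ denotes a ball intersected with $\R_+^n$. We put $\rho(y)=e^{-|y|^2/4}$, and denote by $(\cdot,\cdot)_\rho$ and $\|\cdot\|_\rho$ the inner product and norm of $L^2_\rho=L^2(\R_+^n,\rho\,dy)$. The corresponding Sobolev space is $H^1_\rho$. Finally,
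\[
\A=\Delta-\frac y2\cdot\nabla-\frac m2 .
\]
Unless stated otherwise, solutions are nonnegative, classical after the initial time, and bounded on compact time intervals.

\section{Preliminaries}\label{Pre-sec}

\subsection{Singular stationary solutions}

By \cite[Lemma 9]{QR}, the problem
\[
\Delta_SV=m(m+\delta)V\ \text{ in }S_+,\qquad \pa_\theta V=V^q\ \text{ on }\pa S_+
\]
has exactly one positive solution $V=V(\theta)$. Thus $0$ and $U_\infty=V(\theta)r^{-m}$ are the only nonnegative axially symmetric stationary solutions in $\{x\neq0\}$ that are homogeneous of degree $-m$. Multiplication by $V$ gives
\begin{equation}\label{AB-eq}
B=\int_{S_+}|\nabla_SV|^2+m(m+\delta)A,\qquad\text{where }
A=\int_{S_+}V^2,\quad B=\int_{\pa S_+}V^{q+1}.
\end{equation}

\subsection{JL-critical exponent and regular stationary solutions}\label{JL-sec}

Put $\K=qV(\pi/2)^{q-1}$. Let $c_H=2\Gamma(n/4)^2/\Gamma((n-2)/4)^2$ be the best constant in the trace Hardy inequality.

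\begin{df}[\cite{H}]\label{JL-df}
The exponent $q$ is JL-supercritical, JL-critical or JL-subcritical according as $\K<c_H$, $\K=c_H$ or $\K>c_H$.
\end{df}

For large $n$ both strict inequalities occur \cite{H2}, so JL-critical exponents exist by continuity. Let $\kappa_1<\kappa_2<\cdots$ and $e_i(\theta)$ be the eigenvalues and normalized axially symmetric eigenfunctions of
\[
-\Delta_Se=\kappa e\ \text{ in }S_+,\qquad\pa_\theta e=\K e\ \text{ on }\pa S_+,
\]
with $e_1>0$ on $\overline{S_+}$. By \cite{H2} (see \cite[Lemma 3.4]{H}), $\K\leq c_H$ is equivalent to $\kappa_1\geq-(n-2)^2/4$. Using $V$ in the Rayleigh quotient and \eqref{AB-eq}, we get $\kappa_1\leq-(m+1)(m+\delta)$. Since $(n-2)^2/4=m(m+\delta)+\delta^2/4$, the exponent is JL-subcritical if $\delta\leq4$, in particular if $n\leq6$. When $\K\leq c_H$, let $\gamma$ be the smaller root of $\gamma^2-(n-2)\gamma=\kappa_1$. The same bound on $\kappa_1$ gives $m<\gamma\leq(n-2)/2$.

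\begin{thm}[{\cite[Theorem 1.1]{H2}}]\label{Reg-thm}
If $\K\leq c_H$, there are positive regular stationary solutions $U_\alpha(x)=\alpha U_1(\alpha^{1/m}x)\leq U_\infty(x)$, $\alpha>0$, which increase with $\alpha$ and satisfy $U_\infty-U_1=O(r^{-\gamma}\log r)$ as $r\to\infty$.
\end{thm}

\subsection{Basic properties of solutions}

With the Neumann heat kernel $G$ of $\R_+^n$, a solution satisfies
\begin{equation}\label{Rep-eq}
u(x,t)=\int_{\R_+^n}G(x,\xi,t)u_0(\xi)\,d\xi+\int_0^t\!\!\int_{\bd}G(x,\xi',t-\tau)u(\xi',\tau)^q\,d\xi'd\tau .
\end{equation}
Here $\int_{\bd}G(x,\xi',t)\,d\xi'\leq(\pi t)^{-1/2}$, and the last term in \eqref{Rep-eq} is nonincreasing in $x_n$. The problem is invariant under the scaling $u\mapsto\lambda^mu(\lambda x,\lambda^2t)$. We use the following standard consequences of \eqref{Rep-eq} and of parabolic regularity \cite{Li}.
\begin{enumerate}
\item[(P1)] If $\|u(t_0)\|_\infty\leq M$, then $u$ exists and $u\leq2M$ on $[t_0,t_0+c_0M^{-2/m}]$, with $c_0=c_0(q)$. On compact time intervals, solutions depend continuously on their data in $L^\infty$, have bounded gradient if the data are Lipschitz, and tend to zero uniformly as $|x|\to\infty$ if the data do.
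\item[(P2)] A locally uniformly bounded family of local solutions is precompact in $C^{2,1}_{\rm loc}$, up to the flat boundary and the final time. In particular, $u\leq CR^{-m}$ in $B_R(x)\times(t-R^2,t]$ implies $|\nabla u(x,t)|\leq C'R^{-m-1}$.
\end{enumerate}

The comparison principle holds between a solution $u$ and a supersolution $\bar u\geq0$ that is defined only for $x\neq0$. This is true in $\R_+^n$, and also inside or outside a moving hemisphere on which $u\leq\bar u$. Indeed, $\pa_\nu(u-\bar u)\leq K(u-\bar u)$ where $u>\bar u$, for some $K$. For large $N$ and $t\geq0$, the function
\[
\psi=U_\infty+Ne^{Nt}(1+|x|^2)(1+e^{-(2K+2)x_n})
\]
satisfies $\psi_t>\Delta\psi$ and $\pa_\nu\psi>K\psi$, and it tends to infinity as $r\to0$ and as $r\to\infty$. Hence $u-\bar u-\eta\psi$ has no first zero for any $\eta>0$.

We also use the concave truncation of \cite{BCMR}. For $\kappa>0$ put
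\begin{equation}\label{Phi-eq}
\Phi_\kappa(u)=u(1+\kappa u^{q-1})^{-m}\leq\min\{u,\kappa^{-m}\}.
\end{equation}
This function is concave and $\Phi_\kappa'(u)u^q=\Phi_\kappa(u)^q$. So if $u$ is a possibly unbounded solution in $\{x\neq0\}$, then $\Phi_\kappa(u)$ is a bounded supersolution there.

\begin{thm}[{\cite[Theorem 1]{Q}, two-dimensional case}]\label{Liouville-thm}
For every $q>1$, the problem $u_t=\Delta u$ in $\R^2_+\times\R$, $\pa_\nu u=u^q$ on $\pa\R^2_+\times\R$ has no positive bounded classical solution.
\end{thm}

\subsection{Weighted energy}

The arguments of this subsection go back to Giga and Kohn \cite{GK}; see also \cite{So}. Given a center $(b,t_0)\in\bd\times\R$, set
\[
w(y,s)=(t_0-t)^{m/2}u(b+\sqrt{t_0-t}\,y,t),\qquad t_0-t=e^{-s}.
\]
Then
\begin{equation}\label{w-eq}
w_s=\A w\ \text{ in }\R_+^n,\qquad\pa_\nu w=w^q\ \text{ on }\bd .
\end{equation}
Define
\[
E(w)=\frac12\|\nabla w\|_\rho^2+\frac m4\|w\|_\rho^2-\frac1{q+1}\int_{\bd}w^{q+1}\rho\,dy',
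\qquad F_\tau(f)=E\bigl(\tau^{m/2}f(\sqrt\tau\,\cdot)\bigr).
\]
For Lipschitz data we have $\frac d{ds}E(w)=-\|w_s\|_\rho^2$. In particular,
\begin{equation}\label{Mono-eq}
F_\tau(u(t))\leq F_{\tau+t-t'}(u(t'))\qquad(t'\leq t,\ \tau>0).
\end{equation}
For $s\geq s_0$ we also have
\[
\frac12\frac d{ds}\|w\|_\rho^2=\frac{q-1}2\|\nabla w\|_\rho^2+\frac14\|w\|_\rho^2-(q+1)E(w)\geq\frac14\|w\|_\rho^2-(q+1)E(w(s_0)).
\]
If $u$ is bounded up to time $t_0$, then $\|w(s)\|_\rho\to0$, so the right-hand side is never positive. In this case
\begin{equation}\label{L2-eq}
0\leq\|w(s)\|_\rho^2\leq4(q+1)E(w(s_0))\qquad(s\geq s_0).
\end{equation}
Put
\[
N_\sigma(f)=\sigma^{-\delta/2}\sup_{x\in\R_+^n}\int_{B_{\sqrt\sigma}(x)}\bigl(|\nabla f|^2+\sigma^{-1}f^2\bigr).
\]

\begin{lem}\label{Eps-lem}
There is $\epsilon_0=\epsilon_0(n,q)>0$ with the following property. If a solution with Lipschitz data exists on $[0,\sigma]$ and $N_\sigma(u_0)\leq\epsilon_0$, then $\|u(t)\|_\infty\leq(t-\sigma/2)^{-m/2}$ for $\sigma/2<t\leq\sigma$.
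\end{lem}

\begin{proof}
By scaling, let $\sigma=1$. Suppose that $(t-1/2)^{m/2}\|u(t)\|_\infty$ first reaches $1$ at $t_0\in(1/2,1]$, and put $\lambda^2=t_0-1/2$. At time $t_0$ the first term of \eqref{Rep-eq} is at most $C\epsilon_0^{1/2}$, and the second is nonincreasing in $x_n$. Hence $u(b,t_0)\geq\lambda^{-m}/2$ for some $b\in\bd$, if $\epsilon_0$ is small.

The solution $\tilde u=\lambda^mu(b+\lambda x,t_0+\lambda^2t)$ is bounded by $2^{m/2}$ for $-1/2\leq t\leq0$. By (P2) there is $\eta=\eta(n,q)\in(0,1/2)$ such that $\tilde u(x,-\eta^2)\geq1/4$ for $|x|<\eta$. Thus the function $w$ with center $(b,t_0)$ is at least $\eta^m/4$ on $B_1(0)$ when $e^{-s}=\eta^2\lambda^2$. Its initial energy is at most $C\epsilon_0$. For small $\epsilon_0$ this contradicts \eqref{L2-eq}.
\end{proof}

\section{Prescribed blow-up rates}\label{Rate-sec}

The main step toward Theorem \ref{1-thm} is the following result, proved in Section \ref{Hom-sec}.

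\begin{pro}\label{Hom-pro}
Let $0<\delta\leq1$. There is a positive solution $H$, defined for all $t\in\R$, such that
\[
\|H(0)\|_\infty=1,\qquad H(x,t)\leq\min\bigl\{1,\,C(|x|^2+|t|)^{-m/2}\bigr\}.
\]
\end{pro}

\begin{lem}\label{Sum-lem}
Let $u^1,u^2$ be solutions on $[0,T]$ whose data tend to zero at infinity. For $b\in\bd$, let $u_b$ be the solution with data $u^1(\cdot,0)+u^2(\cdot-b,0)$. Then $u_b$ exists on $[0,T]$ for large $|b|$, and $u_b-\max\{u^1,u^2(\cdot-b,\cdot)\}\to0$ uniformly as $|b|\to\infty$.
\end{lem}

\begin{proof}
Put $u^2_b=u^2(\cdot-b,\cdot)$. By (P1), $\min\{u^1,u^2_b\}\to0$ uniformly. Hence so does $(u^1+u_b^2)^q-(u^1)^q-(u_b^2)^q$. As long as $e(t)=\|(u_b-u^1-u^2_b)(t)\|_\infty\leq1$, formula \eqref{Rep-eq} gives
\[
e(t)\leq o(1)+C\int_0^t(t-\tau)^{-1/2}e(\tau)\,d\tau .
\]
The singular Gronwall inequality shows that $u_b$ exists on $[0,T]$ and that $e\to0$ uniformly. Finally, the sum and the maximum of $u^1,u^2_b$ differ by their minimum.
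\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{1-thm}]
(i) Let $k$ be the smallest integer with $k-2-2m>0$. Then $3\leq k\leq n$ and $k-2-2m\leq1$. A solution on $\R^k_+$ is also a solution on $\R^{n-k}\times\R^k_+$, so we may assume $0<\delta\leq1$.

For $\tau\in[0,T)$ consider the solution
\[
H_\tau(x,t)=L(\tau)^{-m/2}H\Bigl(\frac x{\sqrt{L(\tau)}},\frac{t-\tau}{L(\tau)}\Bigr),
\]
and put $M(t)=\sup_\tau\|H_\tau(t)\|_\infty$. By Proposition \ref{Hom-pro} there is $c_*>0$ such that
\[
\|H_\tau(t)\|_\infty^{-2/m}\geq\max\{L(\tau),c_*|t-\tau|\},
\]
with equality at $t=\tau$. If $K$ is the Lipschitz constant of $L$, then $L(t)\leq L(\tau)+K|t-\tau|$. Therefore
\begin{equation}\label{M-eq}
1\leq L(t)^{m/2}M(t)\leq(1+K/c_*)^{m/2}\qquad(0\leq t<T).
\end{equation}
For fixed $T'<T$, the functions $H_\tau$ with $\tau\leq T'$ are uniformly bounded. So for $t$ near $T$, \eqref{M-eq} holds with $K$ replaced by the Lipschitz constant of $L$ on $[T',T)$. If $L'\to0$, it follows that $L^{m/2}M\to1$.

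Let $\{\tau_j\}_{j\geq1}$ be dense in $[0,T)$. By continuity, $M(t)=\sup_j\|H_{\tau_j}(t)\|_\infty$. Put $u^{(0)}=0$ and $H^{(j)}=H_{\tau_j}(\cdot-b_j,\cdot)$, and let $u^{(j)}$ be the solution with data $u^{(j-1)}(0)+H^{(j)}(0)$. By Lemma \ref{Sum-lem} and comparison, we can choose $b_j\in\bd$ successively so that $u^{(j)}$ exists on $[0,T]$ and, on this interval,
\[
0\leq u^{(j)}-\max\{u^{(j-1)},H^{(j)}\}\leq2^{-j},\qquad H^{(j)}\leq2^{-j}\ \text{ for }|x|\leq j .
\]
Then $0\leq u^{(j)}-u^{(j-1)}\leq2^{1-j}$ for $|x|\leq j$. So $u^{(j)}$ increases, locally uniformly on $\overline{\R_+^n}\times[0,T]$, to a positive continuous function $u$, and
\[
M(t)\leq\|u(t)\|_\infty\leq M(t)+1 .
\]
By \eqref{M-eq}, $u$ is bounded on $[0,T']$ for every $T'<T$. It satisfies \eqref{Rep-eq} by monotone convergence. Hence it is the solution with data $u(0)\in BC(\overline{\R_+^n})$, and it has the asserted properties.

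(ii) The function $l(t)=(\sup_{\tau\leq t}\|u(\tau)\|_\infty)^{-2/m}$ is nonincreasing and tends to zero as $t\to T$. Put $L(t)=\inf_{0\leq\tau<T}(l(\tau)+|t-\tau|)$. Then $L$ is Lipschitz and $L\leq l$. By (P1), for every $\tau$ either $\tau-t\geq c_0l(t)$ or $l(\tau)\geq2^{-2/m}l(t)$. Hence $L\geq\min\{c_0,2^{-2/m}\}\,l$.
\end{proof}

\section{A homoclinic solution}\label{Hom-sec}

In this section $0<\delta\leq1$.

\subsection{Initial data below the energy of the singular solution}

\begin{lem}\label{Data-lem}
There is a compactly supported, axially symmetric Lipschitz function $\varphi\geq0$ such that $E(\varphi)<0$ and
\[
\Lambda:=\sup_{0\leq a\leq1,\ \tau>0}F_\tau(a\varphi)<E(U_\infty).
\]
\end{lem}

\begin{proof}
\emph{Step 1: reduction to one variable.} Let $g\geq0$ be a bounded Lipschitz function of $\xi=\log r$. Since $U_\infty$ is a stationary solution of \eqref{w-eq}, testing its equation with $U_\infty g^2\rho$ gives
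\[
E(U_\infty g)-E(U_\infty)=\int_\R\Bigl(\frac A2\dot g^2-B\,\Psi(g)\Bigr)e^{\delta\xi}\exp(-e^{2\xi}/4)\,d\xi,
\]
where $\Psi(g)=\frac{g^{q+1}-1}{q+1}-\frac{g^2-1}2\geq0$. Put $\mu=m(m+\delta)$, so that $B\geq\mu A$ by \eqref{AB-eq}. Define
\[
J(g)=\frac12\dot g^2-\mu\Psi(g),\qquad\langle f\rangle_X=\delta\int_{-\infty}^Xe^{\delta(\xi-X)}f(\xi)\,d\xi .
\]
Write $\exp(-e^{2\xi}/4)=\int_\xi^\infty d\pi(X)$ with a probability measure $\pi$. Scaling acts on $g$ by translation, so Fubini's theorem gives
\begin{equation}\label{Mix-eq}
F_\tau(U_\infty g)-E(U_\infty)\leq\frac A\delta\int_\R\langle J(g)\rangle_{X+\frac12\log\tau}\,e^{\delta X}d\pi(X).
\end{equation}
We will make $\langle J(g)\rangle_X$ negative uniformly in $X$.

\emph{Step 2: a variance inequality.} For $0<\epsilon\leq1/4$ let $h(\xi)=\min\{\delta\xi,-\epsilon\delta\xi\}$, and put
\[
\Var_X=\langle h^2\rangle_X-\langle h\rangle_X^2,\qquad I_X=\delta^{-2}\langle\dot h^2\rangle_X\geq\epsilon^2 .
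\]
For $X\leq0$ we have $\Var_X=I_X=1$. For $X>0$ and $p=e^{-\delta X}$, direct integration gives $I_X=p+\epsilon^2(1-p)$ and
\[
\Var_X=(1+\epsilon)^2(2p-p^2)+\epsilon^2-2\epsilon(1+\epsilon)p(1+\delta X).
\]
Hence
\[
\Var_X-I_X=(1+\epsilon)p\,\bigl[(1+\epsilon)(1-p)-2\epsilon\delta X\bigr].
\]
The bracket is concave in $X$, vanishes at $X=0$, and is positive at $\delta X=1/(4\epsilon)$. So it is nonnegative in between. For $\delta X\geq1/(4\epsilon)$, the right-hand side is at least $-4\epsilon\delta Xe^{-\delta X}\geq-e^{-1/(4\epsilon)}$. Thus $\Var_X\geq(1-\epsilon^{-2}e^{-1/(4\epsilon)})I_X$ for all $X$. Since $\delta^2<m+\delta$, we can fix $\epsilon$ so that
\begin{equation}\label{Var-eq}
(m+\delta)\Var_X-\langle\dot h^2\rangle_X\geq c_1>0\qquad(X\in\R).
\end{equation}

\emph{Step 3: choice of $g$.} Let $g=e^{bh}$ with small $b>0$. Then
\[
\max_{a\geq0}\langle J(ag)\rangle_X=\mu\Bigl(\frac12-\frac1{q+1}\Bigr)\Bigl(R_X^{\frac{q+1}{q-1}}-1\Bigr),
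\qquad R_X=\frac{\langle g^2+\mu^{-1}\dot g^2\rangle_X}{\langle g^{q+1}\rangle_X^{2/(q+1)}} .
\]
The quotient $R_X$ does not change if $h$ is replaced by $h-\langle h\rangle_X$, whose modulus is at most $1+\delta(X-\xi)$ for $\xi\leq X$. Taylor expansion therefore gives, uniformly in $X$,
\[
R_X=1+b^2\bigl(\mu^{-1}\langle\dot h^2\rangle_X-(q-1)\Var_X\bigr)+O(b^3).
\]
Since $(q-1)\mu=m+\delta$, \eqref{Var-eq} allows us to fix $b$ and $c_2>0$ with $\langle J(ag)\rangle_X\leq-2c_2$ for all $a\geq0$ and $X\in\R$.

Choose $a_0$ so large that $E(a_0U_\infty g)<0$. The function $g_\eta=(a_0g-\eta)_+$ has compact support, and $g_\eta\to a_0g$ in $W^{1,\infty}(\R)$ as $\eta\to0$. For small $\eta>0$ we thus have $E(U_\infty g_\eta)<0$, and $\langle J(ag_\eta)\rangle_X\leq-c_2$ for $0\leq a\leq1$ and all $X$. By \eqref{Mix-eq}, $\varphi=U_\infty g_\eta$ has the required properties.
\end{proof}

\subsection{The threshold solution}

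Let $u_a$ be the solution with data $a\varphi$, $0\leq a\leq1$.

\begin{lem}\label{Thr-lem}
There is $a^*\in(0,1]$ such that $u_{a^*}$ blows up at a finite time $T^*$, while $u_a$ is global for $a<a^*$. Moreover,
\[
u_a(x,t)\leq C(1+|x|^{-m})\qquad(a<a^*,\ t\geq0).
\]
\end{lem}

\begin{proof}
There is $\sigma_0\geq1$ such that $N_\sigma(a\varphi)\leq C\sigma^{-\delta/2}\leq\epsilon_0$ for all $\sigma\geq\sigma_0$ and $a\leq1$. By Lemma \ref{Eps-lem}, if $u_a$ exists on $[0,\sigma_0]$, then it is global and bounded. By (P1) and comparison, such $a$ form a relatively open interval of $[0,1]$ containing $0$. This interval does not contain $1$, by \eqref{L2-eq} with center $(0,1)$ and $E(\varphi)<0$. So it has the form $[0,a^*)$.

Let $K_a$ be the supremum of $u_a/(1+U_\infty)$ over $\bd\times[0,\infty)$. Since $1+U_\infty$ is harmonic, the maximum principle for the Dirichlet problem gives
\begin{equation}\label{Dir-eq}
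u_a\leq\max\{K_a,\|\varphi\|_\infty\}(1+U_\infty).
\end{equation}
Suppose that $K_{a_j}\to\infty$. Choose $x_j\in\bd$ and $t_j$ with
\[
\lambda_j^{-m}:=u_{a_j}(x_j,t_j)\geq\tfrac12K_{a_j}(1+U_\infty(x_j)).
\]
By symmetry we may take $x_j$ on the positive $x_1$-axis. Then $\lambda_j\to0$ and $\lambda_j/|x_j|\to0$, and $t_j$ stays away from $0$ by (P1). By \eqref{Dir-eq}, the solutions $\lambda_j^mu_{a_j}(x_j+\lambda_jx,t_j+\lambda_j^2t)$ are uniformly bounded for $|x|<|x_j|/(2\lambda_j)$. A subsequence converges to a bounded entire solution with value $1$ at $(0,0)$, which is therefore positive. Axial symmetry and $\lambda_j/|x_j|\to0$ make it independent of $x_2,\dots,x_{n-1}$. This contradicts Theorem \ref{Liouville-thm}.
\end{proof}

\subsection{Self-similar limits}

\begin{df}
Let $I$ be an open interval and $\Lambda'<E(U_\infty)$. A function $Z$ on $(\overline{\R_+^n}\setminus\{0\})\times I$ is a $\Lambda'$-limit if it is the locally uniform limit of axially symmetric solutions $z_j$, defined on intervals exhausting $I$, such that
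\[
z_j\leq C(1+|x|^{-m}),\qquad F_\tau(z_j(t))\leq\Lambda'\quad\text{for all }j,\ t\text{ and }\tau>0 .
\]
A time $t_0\in I$ is regular if, for some $\eta>0$, the $z_j$ with large $j$ are uniformly bounded on $\R_+^n\times[t_0-\eta,t_0]$.
\end{df}

If $t_0$ is regular, then $Z$ extends across $x=0$ as a bounded classical solution on $(t_0-\eta,t_0]$.

\begin{lem}\label{Tan-lem}
Let $Z$ be a $\Lambda'$-limit and $t_0\in I$. Along a sequence $\lambda_k\to0$, the functions $Z_k=\lambda_k^mZ(\lambda_kx,t_0+\lambda_k^2t)$ converge to a $\Lambda'$-limit $Y$ on $\R$ with the following properties.
\begin{enumerate}
\item[\rm(i)] $Y+|x||\nabla Y|\leq C|x|^{-m}$. For $t<0$ we have $Y=(-t)^{-m/2}W(x/\sqrt{-t})$, where $F_\tau(W)\leq\Lambda'$ for all $\tau>0$.
\item[\rm(ii)] If $W=0$, then $t_0$ is regular.
\item[\rm(iii)] If $|Z_t|\leq C|x|^{-m}$ for $t$ near $t_0$, then $t_0$ is regular.
\end{enumerate}
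\end{lem}

\begin{proof}
Let $z_{j,k}$ be the same rescaling of $z_j$. By (P2), on any bounded time interval and for large $j,k$,
\begin{equation}\label{Dom-eq}
z_{j,k}\leq C(\lambda_k^m+|x|^{-m}),\qquad|\nabla z_{j,k}|\leq C(\lambda_k^{m+1}+|x|^{-m-1}),
\end{equation}
with $C$ independent of the interval. So a subsequence of $Z_k$ converges in $C^{2,1}_{\rm loc}$ away from $x=0$. Its limit $Y$ obeys the bounds in (i), and it is a $\Lambda'$-limit by a diagonal argument. Since $\delta>0$, the functions $|x|^{-2m-2}$ and $|x'|^{-m(q+1)}$ are locally integrable on $\overline{\R_+^n}$ and $\bd$ respectively. Dominated convergence gives $F_\tau(Y(t))\leq\Lambda'$.

Let $w_j$ and $w$ be $z_j$ and $Z$ in self-similar variables with center $(0,t_0)$. By \eqref{L2-eq}, $0\leq E(w_j)\leq\Lambda'$. Hence $\int_{s_0}^\infty\|\pa_sw_j\|_\rho^2ds\leq\Lambda'$ for a fixed large $s_0$. By Fatou's lemma the same holds for $w$. Thus the limit of $w(\cdot,s-2\log\lambda_k)$ is independent of $s$. This proves (i), with $W=Y(-1)$.

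Assume $W=0$. By \eqref{Dom-eq}, the regions $|x|<\eta$ and $|x|>1/\eta$ contribute less than $\epsilon_0/2$ to $N_1(z_{j,k}(-1))$ if $\eta$ is small and $j,k$ are large. On the remaining region, $z_{j,k}(-1)\to Z_k(-1)$ as $j\to\infty$ and $Z_k(-1)\to0$ as $k\to\infty$, both in $C^1$. So for one large $k$ and all large $j$ we have $N_1(z_{j,k}(-1))\leq\epsilon_0$. Lemma \ref{Eps-lem} bounds $z_{j,k}$ on $[-1/4,0]$, which proves (ii).

In case (iii) we have $|\pa_tZ_k|\leq C\lambda_k^2|x|^{-m}$, so $Y$ is stationary. Then $W$ is a stationary solution that is homogeneous of degree $-m$, and hence $W=0$ or $W=U_\infty$. The latter is impossible because $E(W)\leq\Lambda'<E(U_\infty)$. Now apply (ii).
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{Hom-pro}]
\emph{Step 1: a regular backward profile.} By Lemmas \ref{Data-lem} and \ref{Thr-lem} and by \eqref{Mono-eq}, the increasing limit of $u_a$ as $a\uparrow a^*$ is a $\Lambda$-limit on $(0,\infty)$. It equals $u_{a^*}$ for $t<T^*$, so $T^*$ is not regular. Lemma \ref{Tan-lem} at $T^*$ gives a $\Lambda$-limit $Y$ with $W\neq0$. For $t<0$ we have $2tY_t=-mY-x\cdot\nabla Y$, so Lemma \ref{Tan-lem} (iii) applies to $Y$ at $t_0=-1$. Hence $W$ is bounded and Lipschitz, and $Y$ is a classical solution for $t<0$.

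\emph{Step 2: the minimal continuation.} For $0<a<1$ and $\sigma>0$, let $z_{a,\sigma}$ be the solution with data $aY(-\sigma)$ at time $-\sigma$. Since $Y(-\sigma)$ is bounded, these data lie below $\Phi_\kappa(Y(-\sigma))$ for small $\kappa$. By comparison and \eqref{Phi-eq}, $z_{a,\sigma}$ is global and bounded, and $z_{a,\sigma}\leq Y$. Let $Z^\sigma$ be its increasing limit as $a\uparrow1$. By (P1), $z_{a,\sigma}(t)\to Y(t)$ uniformly in $x$ for each $t\in[-\sigma,0)$.

We claim that $Z^\sigma=Z^{\sigma'}$ for $t\geq-\sigma'$ whenever $\sigma'<\sigma$. Since $aY$ is a supersolution, $z_{a,\sigma}(-\sigma')\leq aY(-\sigma')$, and so $Z^\sigma\leq Z^{\sigma'}$. Conversely, fix $a'<1$. The solution with data $a'z_{a,\sigma}(-\sigma')$ at time $-\sigma'$ lies below $z_{a,\sigma}$, and by (P1) it converges to $z_{a',\sigma'}$ as $a\uparrow1$. Thus $z_{a',\sigma'}\leq Z^\sigma$, and the claim follows.

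The functions $Z^\sigma$ therefore define a single solution $Z\leq Y$ for $x\neq0$, $t\in\R$. Scaling by $\lambda$ maps $Z^\sigma$ to $Z^{\sigma/\lambda^2}$, so $Z$ is invariant under scaling. Together with (P2), this gives
\[
|2tZ_t|=|mZ+x\cdot\nabla Z|\leq C|x|^{-m}.
\]
Since $W\leq C|x|^{-m}$, \eqref{Mono-eq} yields
\[
F_\tau(z_{a,1}(t))\leq F_{\tau+t+1}(aW)\leq\Lambda+C(1-a).
\]
So $Z$ is a $\Lambda'$-limit on $(-1,\infty)$ for any $\Lambda'\in(\Lambda,E(U_\infty))$. By Lemma \ref{Tan-lem} (iii), $Z(1)$ is bounded. Since $Z(-1)=W$ is also bounded, scale invariance gives
\begin{equation}\label{Peak-eq}
Z(x,t)\leq C(|x|^2+|t|)^{-m/2}.
\end{equation}

\emph{Step 3: rescaling at the peak.} Define $\lambda_a$ by $\lambda_a^{-m}=\sup_{x,t}z_{a,1}$. Since $\|Y(t)\|_\infty\to\infty$ as $t\uparrow0$, we have $\lambda_a\to0$ as $a\uparrow1$. The solutions $\lambda_a^mz_{a,1}(\lambda_ax,\lambda_a^2t)$ have supremum $1$ and lie below $Z$. By \eqref{Peak-eq}, they attain this supremum in a fixed compact set. A subsequence converges to an entire solution $H\leq Z$ with maximum $1$, which is positive by the strong maximum principle. A translation in time moves the maximum to $t=0$ and only changes the constant $C$.
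\end{proof}

\section{Functional setting for Theorem \ref{2-thm}}\label{Fun-sec}

From now on $\K\leq c_H$. We take $T=1$ and use self-similar variables with center $(0,1)$, so that $s\geq0$. The difference $v=U_\infty-w$ solves
\begin{equation}\label{v-eq}
v_s=\A v\ \text{ in }\R_+^n,\qquad\pa_\nu v=\K r^{-1}v-f\ \text{ on }\bd,
\end{equation}
where $f=w^q-U_\infty^q+qU_\infty^{q-1}v$ is nonnegative by convexity.

Let $\phi_{ij}$ and $\lambda_{ij}$ ($i\geq1$, $j\geq0$) be the eigenfunctions and eigenvalues of Lemma \ref{App-lem}. Put
\[
\phi=\phi_{1\ell},\qquad\lambda^*=\lambda_{1\ell}=\ell-\frac{\gamma-m}2>0,\qquad\Pi=\{(i,j)\neq(1,\ell);\ \lambda_{ij}\leq\lambda^*\},
\]
\[
\omega=r^{-\gamma}+r^{2\lambda^*-m},\qquad\zeta=\min\{r,1\}.
\]
The set $\Pi$ is finite. If $(i,j)\in\Pi$ and $\lambda_{ij}=\lambda^*$, then $\gamma_i+\gamma=2(\ell-j)$ is positive, hence at least $2$. The formulas of Lemma \ref{App-lem} thus give, for $(i,j)\in\Pi$,
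\begin{equation}\label{phi-eq}
|\phi|+|\phi_{ij}|\leq C\omega,\qquad\text{and}\qquad|\phi_{ij}|\leq C\zeta^2\omega\ \text{ if }\lambda_{ij}=\lambda^* .
\end{equation}
Because $\ell$ is even, there are $0<r_0<1<r_1$ such that $\phi\geq c\,\omega>0$ for $r\leq r_0$ and for $r\geq r_1$. Let $\Omega=\{y\in\overline{\R_+^n};\ r_0\leq r\leq r_1\}$. Fix $\eta\in(0,1)$ with $2\eta<\phi$ on $r=r_0$ and on $r=r_1$.

For $d\in\R^\Pi$ put $\phi_d=\sum_\Pi d_{ij}\phi_{ij}$. Fix $d_0>0$ so small that $|d|\leq d_0$ implies
\[
|\phi_d|\leq\phi/2\ \text{ outside }\Omega,\qquad\|\phi_d\|_\rho+\sup_\Omega|\phi_d|\leq\eta/2 .
\]
For small $\epsilon>0$ and $|d|\leq d_0$, let $w$ be the solution of \eqref{w-eq} with
\[
w(0)=\bigl(U_\infty-\epsilon(\phi+\phi_d)\bigr)_+ .
\]
Since $\gamma>m$ and $\lambda^*>0$, these data vanish near the origin and near infinity. They are Lipschitz and depend continuously on $d$ in $L^\infty$. As $\epsilon\to0$, the function $v(0)/\epsilon=\min\{U_\infty/\epsilon,\phi+\phi_d\}$ converges to $\phi+\phi_d$ in $L^2_\rho$, uniformly in $d$. It equals $\phi+\phi_d$ on $r_0/2\leq r\leq2r_1$ if $\epsilon$ is small.

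Put $\beta(s)=(v(s),\phi)_\rho$ and consider the conditions
\begin{equation}\label{Trap-eq}
|d|\leq d_0,\qquad\frac\epsilon2e^{-2\lambda^*s}\leq\beta\leq2\epsilon e^{-\lambda^*s/2},\qquad
\Bigl\|\frac v\beta-\phi\Bigr\|_\rho+\sup_\Omega\Bigl|\frac v\beta-\phi\Bigr|\leq\eta .
\end{equation}
Let $\mathcal C$ be the set of $(d,S)\in\R^\Pi\times[0,\infty)$ such that $w$ exists and satisfies \eqref{Trap-eq} on $[0,S]$. Let $\mathcal O$ be the subset where all these inequalities are strict; it is relatively open in $\R^\Pi\times[0,\infty)$. On $\mathcal C$ define the continuous map
\[
P(d,S)=(p_{ij}(S))_{(i,j)\in\Pi},\qquad p_{ij}=(v,\phi_{ij})_\rho/\beta .
\]
The nonlinear term is measured by
\[
D(s)=\int_{\bd}f\omega\rho\,dy',\qquad D_1(s)=\int_{\bd}f\zeta^2\omega\rho\,dy' .
\]
The next three statements hold for all sufficiently small $\epsilon$ and are proved in Section \ref{Est-sec}.

\begin{lem}\label{Sign-lem}
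The set $\mathcal C$ is closed. If $(d,S)\in\mathcal C$, then on $[0,S]$ we have $0\leq w\leq2U_\infty$ everywhere and $v\geq0$ outside $\Omega$.
\end{lem}

\begin{lem}\label{Flux-lem}
There are $a,C>0$, independent of $\epsilon$, with the following property. Let $(d,S)\in\mathcal C$, let $I=[s_0,s_1]\subset[0,S]$ have length at most $1$, and put $\beta_0=\beta(s_0)$. Then $C^{-1}\beta_0\leq\beta\leq C\beta_0$ on $I$, and
\[
|\beta'+\lambda^*\beta|\leq CD,\qquad\int_ID_1\,ds\leq C\beta_0^{1+a},\qquad\int_ID\,ds\leq\frac{C\beta_0}{|\log\beta_0|}.
\]
\end{lem}

\begin{pro}\label{Main-pro}
If $(d,S)\in\mathcal C$ and $P(d,S)=0$, then $(d,S)\in\mathcal O$.
\end{pro}

\begin{proof}[\bf Proof of Theorem \ref{2-thm}]
Let $\mathcal O_S=\{d;\,(d,S)\in\mathcal O\}$. For small $\epsilon$ we have $\mathcal O_0=\{|d|<d_0\}$, and $P(d,0)-d$ is uniformly small. So $\deg(P(\cdot,0),\mathcal O_0,0)=1$. By Lemma \ref{Sign-lem} and Proposition \ref{Main-pro}, the zeros of $P$ in $\mathcal O\cap\{S\leq k\}$ form a compact set for every $k$. Homotopy invariance of the degree on varying domains \cite[Theorem 2.2.4]{Ll} gives $\deg(P(\cdot,k),\mathcal O_k,0)=1$. Hence there is $d_k\in\mathcal O_k$. Since $\mathcal C$ is closed, a limit point $d$ of $\{d_k\}$ satisfies $(d,S)\in\mathcal C$ for all $S$.

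The corresponding solution $u$ exists on $[0,1)$, is positive for $t>0$, and satisfies $u\leq2U_\infty$. It remains to find its rate. By Lemma \ref{Flux-lem} and \eqref{Trap-eq}, $\int_k^{k+1}|\beta'/\beta+\lambda^*|\,ds\leq C/(1+k)$. Hence
\begin{equation}\label{beta-eq}
|\log\beta(s)+\lambda^*s|\leq C\log(2+s).
\end{equation}
We also know that $\beta\phi/2\leq v\leq3\beta\phi/2$ on $r=r_0$.

For the lower bound, let $\bar v=N(2+s)^Ne^{-\lambda^*s}\phi$. In $r<r_0$, where $\phi>0$, this is a supersolution of \eqref{v-eq} with $f$ replaced by $0$, and $v$ is a subsolution. For large $N$ we have $v\leq\bar v$ at $s=0$ and, by \eqref{beta-eq}, on $r=r_0$. On bounded time intervals, $v\leq U_\infty\leq\bar v$ near the origin because $\gamma>m$. The maximum principle away from the origin gives $v\leq\bar v$ in $r<r_0$. So for large $s$ we have $w\geq U_\infty/2$ where $r^{\gamma-m}=C(2+s)^Ne^{-\lambda^*s}$, with a large constant $C$. Thus
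\[
\|w(s)\|_\infty\geq c\,(2+s)^{-mN/(\gamma-m)}e^{m\lambda^*s/(\gamma-m)} .
\]

For the upper bound we use the barrier of \cite{H}. Put $\alpha(s)=N(2+s)^Ne^{m\lambda^*s/(\gamma-m)}$. By Theorem \ref{Reg-thm}, $y\cdot\nabla U_\alpha+mU_\alpha=m\alpha\,\pa_\alpha U_\alpha\geq0$, so $U_{\alpha(s)}$ is a supersolution of \eqref{w-eq}. For large $N$ we have $w(0)\leq(U_\infty-\epsilon\phi/2)_+\leq U_{\alpha(0)}$ in $r\leq r_0$. On $r=r_0$, \eqref{beta-eq} gives
\[
U_\infty-U_{\alpha(s)}\leq C\alpha(s)^{-(\gamma-m)/m}\log\alpha(s)\leq\beta\phi/2\leq v .
\]
Hence $w\leq U_{\alpha(s)}\leq C\alpha(s)$ in $r\leq r_0$, and $w\leq2U_\infty\leq C$ elsewhere.

Since $\|u(t)\|_\infty=e^{ms/2}\|w(s)\|_\infty$ and $\frac12+\frac{\lambda^*}{\gamma-m}=\frac\ell{\gamma-m}$, the theorem follows.
\end{proof}

\section{A priori estimates}\label{Est-sec}

\begin{proof}[\bf Proof of Lemma \ref{Sign-lem}]
Let $(d,S)\in\mathcal C$. We have $v\geq\beta\phi/2>0$ on $r=r_0$ and $r=r_1$, and $v(0)\geq0$ outside $\Omega$. Comparison with $U_\infty$ gives $v\geq0$ outside $\Omega$. In $\Omega$ we have $|v|\leq C\beta\leq C\epsilon$. Hence $w\leq2U_\infty$.

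In the original variables, compare $u$ with the stationary supersolution $\Phi_\kappa(U_\infty)$ in the region $|x|<r_0\sqrt{1-t}$, $t\leq1-e^{-S}$. On its spherical boundary, $U_\infty$ is bounded and $U_\infty-u\geq c(\epsilon,S)>0$ by \eqref{Trap-eq}. Initially, $u\leq(U_\infty-\epsilon\phi/2)_+$. So $u\leq\Phi_\kappa(U_\infty)\leq\kappa^{-m}$ in this region, for some $\kappa>0$ depending only on $\epsilon$ and an upper bound for $S$. Thus $\|w\|_\infty$ is uniformly bounded on bounded subsets of $\mathcal C$. By (P1), $\mathcal C$ is closed.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{Flux-lem}]
Since $|v|\leq U_\infty$, we have $f\leq CU_\infty^{q-2}v^2$. Therefore
\begin{equation}\label{f-eq}
0\leq f\leq Cr^{am-1}|v|^{1+a}\quad(0\leq a\leq1),\qquad|\pa_\nu v|\leq Cr^{-1}|v| .
\end{equation}
Near the origin, $v=O(r^{-m})$ and $\nabla v=O(r^{-m-1})$. Every test function below is $O(r^{-\gamma})$, with gradient $O(r^{-\gamma-1})$. Since $m+\gamma<n-2$, the origin contributes nothing when we integrate by parts. Testing \eqref{v-eq} with $\phi_{ij}$ gives
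\begin{equation}\label{Mode-eq}
\frac d{ds}(v,\phi_{ij})_\rho=-\lambda_{ij}(v,\phi_{ij})_\rho-\int_{\bd}f\phi_{ij}\rho\,dy' .
\end{equation}
In particular $|\beta'+\lambda^*\beta|\leq CD$, by \eqref{phi-eq}.

\emph{Step 1: energy inequality.} Let $Q$ be the quadratic form of Lemma \ref{App-lem}. The product $fv$ can be negative only in $\Omega$, where $|v|\leq C\beta$. Hence
\begin{equation}\label{En-eq}
\frac12\frac d{ds}\|v\|_\rho^2=-Q(v)-\int_{\bd}fv\rho\,dy'\leq-Q(v)+C\beta^3 .
\end{equation}
We have $Q(v)\geq\lambda_{10}\|v\|_\rho^2$ and $\beta\leq\|v\|_\rho\leq2\beta\leq1$. So $\|v\|_\rho\leq C\beta_0$ on $I$.

\emph{Step 2: the estimate of $D_1$.} Testing with $\zeta^2v$ and using \eqref{f-eq}, we get
\[
\frac12\frac d{ds}\|\zeta v\|_\rho^2+\|\zeta\nabla v\|_\rho^2\leq2\|v\|_\rho\|\zeta\nabla v\|_\rho+C\int_{\bd}\zeta v^2\rho\,dy' .
\]
Integrating $\pa_{y_n}[(1-y_n)\zeta v^2\rho]$ over $0<y_n<1$ shows that the boundary integral is at most $C\|v\|_\rho^2+2\|v\|_\rho\|\zeta\nabla v\|_\rho$. It follows that $\int_I\|\zeta\nabla v\|_\rho^2ds\leq C\beta_0^2$, and then that $\int_I\int_{\bd}\zeta v^2\rho\,dy'ds\leq C\beta_0^2$. By \eqref{f-eq} and H\"older's inequality,
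\[
D_1\leq C\Bigl(\int_{\bd}\zeta v^2\rho\,dy'\Bigr)^{\frac{1+a}2}\Bigl(\int_{\bd}\bigl(r^{am-1}\zeta^{\frac{3-a}2}\omega\bigr)^{\frac2{1-a}}\rho\,dy'\Bigr)^{\frac{1-a}2}.
\]
For $a=0$ the last integrand is of order $r^{1-2\gamma}$ at the origin, and $1-2\gamma\geq3-n>-(n-1)$. So the last integral is finite for a small $a>0$, which we fix. Integration over $I$ gives $\int_ID_1ds\leq C\beta_0^{1+a}$.

\emph{Step 3: the estimate of $D$.} Let $\chi(r)\geq0$ be a smooth cutoff that equals $1$ for $r\leq r_0/2$ and $0$ for $r\geq r_0$. For small $\tau>0$ put
\[
\psi=\chi(r)(1-r^\tau)\phi_{10}\geq0 .
\]
Then $\pa_\nu\psi=\K r^{-1}\psi$. By \eqref{Rad-eq} and the bound $0\leq1-r^\tau\leq\tau|\log r|$ for $r\leq1$,
\[
\A\psi=-\tau(\tau+n-2-2\gamma)r^{\tau-2}\chi\phi_{10}+R_\tau,\qquad\|R_\tau\|_\rho+\|\psi\|_\rho\leq C\tau .
\]
The first term is nonpositive, also in the JL-critical case $2\gamma=n-2$, and it is supported where $v\geq0$. Testing \eqref{v-eq} with $\psi$ therefore gives
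\[
\int_I\!\int_{\bd}f\psi\rho\,dy'ds\leq(v(s_0),\psi)_\rho+\int_I(v,R_\tau)_\rho\,ds\leq C\tau\beta_0 .
\]
Where $r^\tau\leq1/2$ we have $\omega\leq C\psi$, with $C$ independent of $\tau$. Elsewhere $1\leq4^{1/\tau}\zeta^2$. Together with Step 2, this yields
\[
\int_ID\,ds\leq C\bigl(\tau+4^{1/\tau}\beta_0^a\bigr)\beta_0 .
\]
Choosing $\tau$ by $4^{1/\tau}=\beta_0^{-a/2}$ gives the stated bound. Finally,
\[
\beta(s)=\beta_0\bigl(e^{-\lambda^*(s-s_0)}+O(|\log\beta_0|^{-1})\bigr)\qquad(s\in I),
\]
so $\beta$ is comparable to $\beta_0$ on $I$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{Main-pro}]
Here $o(1)$ denotes quantities that tend to zero as $\epsilon\to0$, uniformly in $d$, $S$ and $s\in[0,S]$. By Lemma \ref{Flux-lem},
\begin{equation}\label{Small-eq}
\frac{\beta'}\beta=-\lambda^*+O\Bigl(\frac D\beta\Bigr),\qquad\int_I\frac D\beta\,ds=o(1)\quad\text{if }|I|\leq1 .
\end{equation}
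Since $\beta(0)=(1+o(1))\epsilon$, we get $|\log(\beta/\epsilon)+\lambda^*s|\leq o(1)(1+s)$. So the bounds on $\beta$ in \eqref{Trap-eq} are strict.

For $(i,j)\in\Pi$, \eqref{Mode-eq} gives
\[
p_{ij}'=\bigl(\lambda^*-\lambda_{ij}+O(D/\beta)\bigr)p_{ij}-\frac1\beta\int_{\bd}f\phi_{ij}\rho\,dy',\qquad p_{ij}(S)=0 .
\]
We integrate backward from $S$, using \eqref{phi-eq} and \eqref{Small-eq}. If $\lambda_{ij}<\lambda^*$, then
\[
|p_{ij}(s)|\leq C\int_s^Se^{-(\lambda^*-\lambda_{ij})(\sigma-s)/2}\,\frac D\beta\,d\sigma=o(1).
\]
If $\lambda_{ij}=\lambda^*$, the bound on $D_1$ and \eqref{Trap-eq} give
\[
|p_{ij}(s)|\leq C\int_s^Se^{a\lambda^*\sigma/4}\,\frac{D_1}\beta\,d\sigma\leq C\epsilon^a\sum_{k\geq0}e^{-a\lambda^*k/4}=o(1).
\]
In particular $d_{ij}=p_{ij}(0)+o(1)=o(1)$, so $|d|<d_0$.

Let $z=v/\beta-\phi-\sum_\Pi p_{ij}\phi_{ij}$, and let $\lambda_+$ be the smallest eigenvalue larger than $\lambda^*$. From \eqref{En-eq} we subtract the identities \eqref{Mode-eq} for $(i,j)\in\Pi\cup\{(1,\ell)\}$, each multiplied by $(v,\phi_{ij})_\rho$. By Lemma \ref{App-lem},
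\[
\frac12\frac d{ds}\|\beta z\|_\rho^2\leq-\lambda_+\|\beta z\|_\rho^2+C\beta^3+C\beta D .
\]
Since $\|z\|_\rho\leq1$, it follows that
\[
\frac12\frac d{ds}\|z\|_\rho^2\leq-(\lambda_+-\lambda^*)\|z\|_\rho^2+C\Bigl(\beta+\frac D\beta\Bigr).
\]
As $\|z(0)\|_\rho=o(1)$, \eqref{Small-eq} gives $\|z\|_\rho=o(1)$. Hence $\|v/\beta-\phi\|_\rho=o(1)$.

It remains to estimate the supremum over $\Omega$. In $r_0/2\leq r\leq2r_1$, by \eqref{f-eq}, $v$ solves $v_s=\A v$ with a Robin condition whose coefficient is uniformly bounded. Its initial value there is the smooth function $\epsilon(\phi+\phi_d)$. By Lemma \ref{Flux-lem}, $\|v(\sigma)\|_\rho\leq C\beta(s)$ for $\max\{0,s-1\}\leq\sigma\leq s$, and $\epsilon\leq C\beta(s)$ if $s\leq1$. Local H\"older estimates \cite{Li}, used up to the initial time when $s\leq1$, therefore bound $v(s)/\beta(s)$ uniformly in a H\"older space on $\Omega$. Interpolation with the $L^2$ bound gives $\sup_\Omega|v/\beta-\phi|=o(1)$. Thus all inequalities in \eqref{Trap-eq} are strict.
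\end{proof}

\appendix
\section{Appendix}

Assume $\K\leq c_H$. Let $\gamma_i$ be the larger root of $\gamma_i(\gamma_i+n-2)=\kappa_i$, so that $\gamma_1=-\gamma$, and put $\alpha_i=\gamma_i+(n-2)/2\geq0$. Let $\mathsf L_j^{(\alpha)}$ be the Laguerre polynomial of degree $j$. It is positive at $0$, and its leading coefficient has sign $(-1)^j$. For $\K<c_H$ the following eigenfunctions appear in \cite{H}, with the index $j$ shifted by one.

\begin{lem}\label{App-lem}
With suitable constants $c_{ij}>0$, the functions
\[
\phi_{ij}=c_{ij}\,r^{\gamma_i}\,\mathsf L_j^{(\alpha_i)}(r^2/4)\,e_i(\theta)\qquad(i\geq1,\ j\geq0)
\]
form an orthonormal basis of the axially symmetric functions in $L^2_\rho$. For $y\neq0$ they satisfy
\[
-\A\phi_{ij}=\lambda_{ij}\phi_{ij},\qquad\pa_\nu\phi_{ij}=\K r^{-1}\phi_{ij},\qquad\lambda_{ij}=j+\frac{\gamma_i+m}2 .
\]
Every axially symmetric $v\in H^1_\rho$ satisfies
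\[
Q(v):=\|\nabla v\|_\rho^2+\frac m2\|v\|_\rho^2-\K\int_{\bd}r^{-1}v^2\rho\,dy'\geq\sum_{i,j}\lambda_{ij}(v,\phi_{ij})_\rho^2 .
\]
\end{lem}

\begin{proof}
For a radial function $g$,
\begin{equation}\label{Rad-eq}
\A(r^{\gamma_i}e_ig)=r^{\gamma_i}e_i\Bigl[g''+\Bigl(\frac{n-1+2\gamma_i}r-\frac r2\Bigr)g'-\frac{\gamma_i+m}2g\Bigr].
\end{equation}
In the variable $r^2/4$, the eigenvalue equation becomes Laguerre's equation. The first two assertions follow from the completeness of $\{e_i\}$ and of the Laguerre polynomials.

Let $v$ be smooth with compact support in $\overline{\R_+^n}\setminus\{0\}$, and write $v=\sum a_i(r)e_i(\theta)$. Then
\[
Q(v)=\sum_i\int_0^\infty\Bigl((a_i')^2+\Bigl(\frac{\kappa_i}{r^2}+\frac m2\Bigr)a_i^2\Bigr)\rho\,r^{n-1}dr .
\]
Since $a_i\in C_c^\infty(0,\infty)$, integration by parts and Parseval's identity give $Q(v)=\sum\lambda_{ij}(v,\phi_{ij})_\rho^2$. Such functions are dense in the axially symmetric part of $H^1_\rho$, and $Q$ is continuous there by the trace Hardy inequality. Only finitely many $\lambda_{ij}$ are negative, so Fatou's lemma gives the general case.
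\end{proof}

\end{document}
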